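# Infinite twin-width in amenable groups, and cubic Cayley graphs of large twin-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet, Geniet, Tessera and Thomassé constructed a finitely generated group of infinite twin-width. Their group contains non-abelian free subgroups. We construct a residually finite torsion group of intermediate growth with infinite twin-width. We also construct a 2-generated, residually finite, elementary amenable example. The main step is to prove that cubic Cayley graphs of finite groups have unbounded twin-width.

## 1. Introduction

### Previous results

The main theorem of Bonnet, Geniet, Tessera and Thomassé [BGTT] is that some finitely generated group has infinite twin-width. Their group can be taken to have solvable word problem, and it embeds in a finitely presented group. It comes from Osajda's small cancellation theorem [Os1], whose parameters were later improved by Esperet and Giocanti [EG]. These small cancellation groups are acylindrically hyperbolic [GS]. So they, and all groups containing them, have non-abelian free subgroups, are non-amenable, and have exponential growth. In the other direction, solvable groups and groups of polynomial growth have finite twin-width [BGTT].

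For finite and amenable groups, the strongest lower bounds I know are those of Kontogeorgiou and Miraftab [KM]. They concern *uniform* twin-width, which asks for one bound on the translations by all group elements. Using quasirandomness, they show that uniform twin-width is unbounded on finite groups. They deduce that it is infinite for the Houghton groups and Thompson's group $V$. However, they also show that these groups have *finite* twin-width, and their argument gives no lower bound for Cayley graphs of bounded degree.

To my knowledge, no amenable or residually finite group of infinite twin-width was known. Nor was it known whether finite Cayley graphs of bounded degree can have unbounded twin-width.

### New results

**Theorem A.**

1. *There is a finitely generated, residually finite torsion group of intermediate growth that has infinite twin-width. Its ball of radius $r$ has at most $\exp(r^{0.77})$ elements for infinitely many $r$.*
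2. *There is a 2-generated, residually finite group of infinite twin-width that has a locally finite normal subgroup with quotient $\mathbb Z$. In particular, it is elementary amenable.*

*Both groups can be chosen to have solvable word problem.*

So in the positive results of [BGTT], "polynomial growth" cannot be weakened to "subexponential growth", and "solvable" cannot be weakened to "elementary amenable".

**Theorem B.** *Cubic Cayley graphs of finite groups have unbounded twin-width. The groups can be taken to be generated by an involution and an element of order $257$.*

**Corollary C.**

1. *There is a finitely generated simple amenable group of infinite twin-width.*
2. *The groups $\mathrm{Alt}(n)$ have generating sets of size at most $4$ whose Cayley graphs have twin-width tending to infinity.*
3. *Finite twin-width, as defined for arbitrary groups in [BGTT, §5], is not closed under group extensions.*

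Everything follows from the next theorem, which says that the twin-width of a finite Cayley graph is not bounded by any polynomial in its degree. Here $\operatorname{stww}$ is strict twin-width, recalled in §2.

**Theorem D.** *For every $C\ge1$ there are an integer $k\ge1$ and a finite group $G$, with a generating set $S$ of size less than $2^k$, such that $\operatorname{stww}(\operatorname{Cay}(G,S))\ge 2^{Ck}$.*

### Method

A suitably labelled finite graph embeds in a hyperbolic small cancellation group. The difficulty is to make it survive in a *finite quotient*. Osajda [Os2] obtains residual finiteness by passing to large covers of the labelled graph, but lower bounds on twin-width need not pass to covers.

We work in the opposite order. We first fix a graph $B$ with well-separated edge cuts. We then take a lift $X$ of $B$ with large twin-width, and only then label $X$, using $|X|^\varepsilon$ labels. The pieces then have length $O(1/\varepsilon)$, which is smaller than the separation of the cuts. The cuts therefore give a quasiconvex hierarchy, and Wise's theorem gives residual finiteness. Reducing to a bounded number of generators stretches distances by a factor $O(\varepsilon\log|X|)$, which leaves twin-width $2^{\Omega(1/\varepsilon)}$.

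Several ingredients are borrowed:

- cuts in $\mathbb Z/2$-homology covers [Wi, AGŠ, AO, Os2];
- random labellings [Gro];
- counting arguments for twin-width [BGKTW, HNST];
- the commutator trick in wreath products [NN];
- the insertion of finite groups at widely separated scales [KP, BE2, BZ].

Like the construction in [BGTT], ours relies on a counting argument and is not explicit.

## 2. Conventions and cited tools

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$. Actions are on the right. If $Q$ acts on $\Omega$, then $D\wr_\Omega Q=(\bigoplus_\Omega D)\rtimes Q$. We write $\delta_\omega(d)$ for the function equal to $d$ at $\omega$ and trivial elsewhere, so that $\delta_\omega(d)^q=\delta_{\omega q}(d)$.

### Twin-width

A *contraction sequence* of a finite graph $X$ starts with the partition of $V(X)$ into singletons and merges two parts at a time until one part remains. Its *width* is the largest degree in any of the quotient graphs, taken without loops or multiple edges. The *strict twin-width* $\operatorname{stww}(X)$ is the least possible width. For an infinite graph, take the supremum over finite subgraphs.

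By [BGTT, §3], strict twin-width differs from twin-width by at most the maximum degree. It is monotone under subgraphs, and the $L$-th power of a graph $Y$ has strict twin-width at most $\operatorname{stww}(Y)^L$. Hence:

**(T)** *If an injection $V(X)\to V(Y)$ sends adjacent vertices to vertices at distance at most $L$, then $\operatorname{stww}(X)\le\operatorname{stww}(Y)^L$.*

The strict twin-width of a finite graph is the maximum over its components, since these can be contracted separately.

### Graphical small cancellation

An *$S$-labelled graph* has oriented edges with labels in a finite set $S$. Each path then reads a word in $S^{\pm1}$. Paths may repeat vertices, and a path is *reduced* if it does not backtrack. For a labelled graph $Y$, put
$$G(Y)=\langle S\mid\text{labels of closed paths in }Y\rangle .$$

For an integer $p\ge1$, we use the following conditions. They pass to subgraphs.

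- **(L1)** A path is determined by its initial vertex and its label.
- **(L2)** Two reduced paths of length at least $p$ with the same label are equal.
- **(L3)** The girth is at least $20p$.

They imply the graphical small cancellation condition $Gr'(1/6)$, with all reduced pieces shorter than $p$. So the following hold for a finite graph $Y$ satisfying (L1)–(L3). See [Ol], [Gru, Lemma 2.13 and Theorem 2.16] and [GS, §2].

- **(F1)** $G(Y)$ is hyperbolic.
- **(F2)** Every label-preserving map from a component of $Y$ to $\operatorname{Cay}(G(Y),S)$ is injective.
- **(F3)** Every word that is trivial in $G(Y)$ bounds a van Kampen diagram in which each face reads a simple closed path of $Y$ and each interior arc has length less than $p$.

Here an *arc* is a maximal path whose internal vertices have degree $2$.

Consider a diagram that is homeomorphic to a disc and has at least two faces. For a face $\Pi$, let $e(\Pi)$ and $i(\Pi)$ count its exterior and interior arcs, with multiplicity. Two exterior arcs are never consecutive around a face, so $i(\Pi)\ge e(\Pi)$. After suppressing vertices of degree $2$, Euler's formula gives
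$$\sum_\Pi\bigl(6-2e(\Pi)-i(\Pi)\bigr)\ge6. \tag{1}$$

We also use Strebel's classification of bigons ([St]; see [GS, §2.5]).

- **(F4)** Let the boundary of such a diagram be divided into two reduced paths, its *sides*. Suppose that $i(\Pi)\ge7$ whenever $e(\Pi)=0$. Suppose also that $i(\Pi)\ge4$ whenever $e(\Pi)=1$ and the exterior arc of $\Pi$ lies in one side. Then the diagram is a ladder. In particular, every face meets both sides.

### Wise's theorem

We use the following case of the quasiconvex hierarchy theorem ([Wi, Theorem 13.3]; see also [AGM, §10]). "Virtually special" means virtually compact special.

**(W)** *Let $P=P_0*_FP_1$ be hyperbolic, with $F$ finitely generated and undistorted in $P$. If $P_0$ and $P_1$ are hyperbolic and virtually special, then $P$ is virtually special.*

We need only two other facts about this notion. Finitely generated free groups are virtually special, and virtually special groups are residually finite [HW].

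## 3. Labelled graphs of large twin-width

Fix $p\ge1$. Let $B_0$ be a finite $4$-regular graph of girth at least $20p$ [ES]. Form a graph on $V(B_0)\times\mathbb F_2^{E(B_0)}$ by joining $(a,z)$ to $(a',z+\mathbf 1_e)$ for each edge $e=aa'$ of $B_0$. Let $B$ be one of its connected components. It is a covering of $B_0$. Orient each edge over $e$ from its endpoint with $z_e=0$ to its endpoint with $z_e=1$.

Let $\partial$ be the boundary map modulo $2$. The quantity $\partial z+\mathbf 1_a$ is constant on $B$. Hence **distinct vertices of $B$ have distinct coordinates $z$**.

Put $b=|V(B)|$. An *$n$-lift* of $B$ is a graph on $V(B)\times\{1,\dots,n\}$ obtained by replacing each edge of $B$ by a perfect matching between the two fibres.

**Lemma 3.1.** *Let $X$ have $\ell m$ vertices, where $m\ge2$, and let $\operatorname{stww}(X)\le t$. Then $V(X)$ has a partition into $\ell$ blocks of size $m$ whose quotient graph has at most $(4t+4)\ell$ edges.*

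*Proof.* Take a contraction sequence of width at most $t$. Order $V(X)$ so that every part occurring in the sequence is an interval, and cut this order into consecutive blocks of size $m$. For a block $I$, let $\tau(I)$ be the first step after which $I$ lies in a single part.

Consider the partition just before step $\tau(I)$. Two of its parts cover $I$, so the neighbours of $I$ lie in at most $2t+2$ parts. No block $J$ with $\tau(J)\ge\tau(I)$ is contained in a part. An interval meets at most two blocks that it does not contain. So $I$ is adjacent to at most $4t+4$ blocks $J$ with $\tau(J)\ge\tau(I)$. Sum over $I$. ∎

**Lemma 3.2.** *There is $c=c(B)>0$ such that, for all large $m$, some $m^2$-lift of $B$ has strict twin-width at least $c\sqrt m$.*

*Proof.* Put $N=bm^2$ and $\ell=bm$. Each lift has $N$ vertices and $2N$ edges. The number of lifts is $((m^2)!)^{2b}\ge(m^2/3)^{2N}$.

Suppose that all of them have strict twin-width at most $t$, and apply Lemma 3.1 to each. There are at most $\ell^N$ choices of partition and at most $2^{\ell^2}=2^{bN}$ choices of quotient graph. Once these are fixed, the $2N$ edges lie among at most $(4t+5)\ell m^2=(4t+5)Nm$ pairs of vertices. Using $\binom aj\le(3a/j)^j$, we get
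$$\left(\frac{m^2}{3}\right)^{2N}\le (bm)^N\,2^{bN}\left(\frac{3(4t+5)m}{2}\right)^{2N}.$$
Thus $4t+5\ge\frac29\sqrt{m/(b2^b)}$. ∎

Take such a lift, and let $X$ be a component of it with
$$\operatorname{stww}(X)\ge c\sqrt m. \tag{2}$$
Then $X$ is a connected covering of $B$ with at most $m^2$ sheets. Give it the orientation lifted from $B$. For $U\subseteq V(B)$, let $X_U$ be the subgraph of $X$ induced on the preimage of $U$.

**Lemma 3.3.** *The graph $X$ has a labelling satisfying (L1)–(L3) in which the label of an edge determines its image in $B$. The label set $S$ satisfies*
$$|S|\le 2b\,\bigl\lceil4(bm^4)^{1/p}\bigr\rceil. \tag{3}$$

*Proof.* Put $q=\lceil4(bm^4)^{1/p}\rceil$. Colour the edges of $X$ independently and uniformly with $q$ colours. Label each edge by the pair consisting of its image in $B$ and its colour. Condition (L1) follows from unique path lifting. Condition (L3) holds because $X$ covers $B_0$.

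Two distinct reduced paths of length $p$ with equal labels must lift the same reduced path of $B$. That path repeats no edge, so its distinct lifts are edge-disjoint. There are fewer than $b4^pm^4$ such pairs of lifts. Each pair receives equal labels with probability $q^{-p}$. Since $q^p\ge b4^pm^4$, some colouring has no such coincidence. Together with (L1), this gives (L2). ∎

**Lemma 3.4.** *Every $U\subseteq V(B)$ with $|U|\ge2$ has a partition into nonempty sets $U_0,U_1$ with the following properties. Every edge between $X_{U_0}$ and $X_{U_1}$ is oriented towards $X_{U_1}$. The initial vertices of any two distinct such edges are at distance at least $3p$ in $X$.*

*Proof.* Choose an edge $e=aa'$ of $B_0$ such that $z_e$ is not constant on $U$. Let $U_j$ be the set of vertices of $U$ with $z_e=j$. Every edge between $X_{U_0}$ and $X_{U_1}$ lies over $e$ and has the required orientation.

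Two distinct edges over $e$ have distinct endpoints over $a$. A geodesic between these endpoints projects to a nontrivial reduced closed path in $B_0$, so it has length at least $20p$. The initial vertices of the two edges are therefore at distance at least $20p-2\ge3p$. ∎

## 4. Embedding the graph in a finite group

Keep the labelled graph $X$ from §3. For vertices $x,y$ of $X$, let $\langle x,y\rangle\in G(X)$ be the element read along any path from $x$ to $y$. Write $|\cdot|_S$ for word length in $G(X)$.

Call a reduced word $w$ *taut* if every path $\alpha$ in $X$ that reads a subword of $w$ has its endpoints at distance at least $|\alpha|-4p$ in $X$. Subwords and inverses of taut words are taut. Geodesic words of $G(X)$ are taut, since any path in $X$ reading a geodesic word is itself geodesic.

**Lemma 4.1.** *There is a constant $M=M(X)$ such that $|w|\le M|g|_S$ whenever a taut word $w$ represents $g\in G(X)$.*

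*Proof.* First consider any disc diagram as in (F3) with at least two faces. A face with $e(\Pi)=0$ has $i(\Pi)\ge20$. Suppose that $e(\Pi)=1$ and that the exterior arc of $\Pi$ reads a taut word. Lift the boundary of $\Pi$ to a simple closed path $\alpha\beta$ in $X$, with $\alpha$ corresponding to the exterior arc. Then
$$|\beta|\ge|\alpha|-4p\qquad\text{and}\qquad|\alpha|+|\beta|\ge20p.$$
So $|\beta|\ge8p$, and hence $i(\Pi)\ge8$.

Now let $w$ be a nonempty taut word, and let $\omega$ be a path reading $w$ in the labelled Cayley graph.

*Step 1: $\omega$ repeats no vertex.* Otherwise, let $w'$ be a shortest nonempty subword of $w$ that is trivial in $G(X)$. It reads a simple closed path in the Cayley graph, so its diagram from (F3) is a disc.

This diagram cannot be a single face, because a taut word cannot label a closed path of length at least $20p$ in $X$. So (1) applies. Faces with $e(\Pi)\ne1$ contribute at most $0$ to the sum. Faces with $e(\Pi)=1$ contribute negatively, except possibly the one whose exterior arc contains the base point in its interior. That face contributes at most $3$. This contradicts (1).

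*Step 2: $\omega$ stays close to a geodesic.* Let $\gamma$ be a geodesic with the same endpoints as $\omega$. By Step 1, $|\gamma|\ge1$. Cut $\omega$ at all its vertices that lie on $\gamma$. Each resulting subpath is either an edge of $\gamma$ or forms a simple closed path together with a subpath of $\gamma$.

In the second case, take a disc diagram for this closed path as in (F3). Both sides read taut words. Either the diagram is a single face, or (F4) applies by the first paragraph. In both cases every face meets the geodesic side. Faces have perimeter at most $|V(X)|$. Hence $\omega$ lies within distance $|V(X)|$ of $\gamma$.

Let $M_0$ be the size of a ball of radius $|V(X)|$ in $G(X)$. The vertices of $\omega$ are distinct, so $|w|\le M_0(|\gamma|+1)\le2M_0|\gamma|$. ∎

**Lemma 4.2.** *Let $Z\subseteq V(X)$ have pairwise distances at least $3p$, and let $o\in Z$. Then the elements $\langle o,z\rangle$, for $z\in Z\setminus\{o\}$, freely generate an undistorted free subgroup of $G(X)$.*

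*Proof.* Take a reduced word of length $r\ge1$ in the free group on $Z\setminus\{o\}$, and let $g$ be its image in $G(X)$. It suffices to prove $|g|_S\ge r/(2M)$.

Replace each subword of the form $z^{-1}z'$ by $\langle z,z'\rangle$. These subwords do not overlap. Replace each remaining letter $z$ by $\langle o,z\rangle$ and each remaining letter $z^{-1}$ by $\langle z,o\rangle$. This gives
$$g=\langle x_1,y_1\rangle\cdots\langle x_l,y_l\rangle,\qquad l\ge r/2,$$
where $x_j,y_j\in Z$, $x_j\ne y_j$ and $y_j\ne x_{j+1}$.

Choose a geodesic $\gamma_j$ in $X$ from $x_j$ to $y_j$. It has length at least $3p$. Since $y_j\ne x_{j+1}$, condition (L2) shows that fewer than $p$ pairs of letters cancel between the labels of $\gamma_j$ and $\gamma_{j+1}$. After these cancellations, each $\gamma_j$ leaves a subpath $\gamma'_j$ of length greater than $p$. The labels $w_j$ of these subpaths form a reduced word $w=w_1\cdots w_l$ representing $g$.

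The terminal vertex of $\gamma'_j$ differs from the initial vertex of $\gamma'_{j+1}$. Otherwise, reading the cancelled word from this common vertex would give $y_j=x_{j+1}$ by (L1).

We claim that $w$ is taut. Let $\alpha$ be a path in $X$ reading a subword of $w$, and divide it into segments according to the factors $w_j$. By (L2), a segment of length at least $p$ equals the corresponding subpath of $\gamma'_j$. By the previous paragraph, two consecutive segments cannot both have length at least $p$. But every segment other than the first and last has length greater than $p$.

It follows that $\alpha=\alpha_1\alpha_2\alpha_3$, where $\alpha_2$ is geodesic, $|\alpha_1|,|\alpha_3|<p$, and empty factors are allowed. The endpoints of $\alpha$ are thus at distance at least
$$|\alpha_2|-|\alpha_1|-|\alpha_3|\ge|\alpha|-4p.$$
This proves the claim. Lemma 4.1 now gives $M|g|_S\ge|w|\ge l\ge r/2$. ∎

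**Proposition 4.3.** *The group $G(X)$ is residually finite.*

*Proof.* For nonempty $U\subseteq V(B)$, let $S_U$ be the set of labels occurring in $X_U$. Define
$$P_U=\bigl\langle\, V(X_U)\sqcup S_U\ \bigm|\ xs=y\text{ for each edge }x\xrightarrow{s}y\text{ of }X_U\,\bigr\rangle.$$
Choose a rooted spanning tree in each component of $X_U$, and use the tree edges to eliminate all vertex generators except the roots. The remaining relations say that the labels of the fundamental cycles are trivial. So $P_U$ is the free product of $G(X_U)$ and a finitely generated free group. By (F1), it is hyperbolic.

We prove by induction on $|U|$ that $P_U$ is virtually special. If $|U|=1$, then $X_U$ has no edges and $P_U$ is free.

Otherwise, take $U=U_0\sqcup U_1$ from Lemma 3.4. Call an edge *crossing* if it joins $X_{U_0}$ to $X_{U_1}$. A label determines an edge of $B$. So $S_{U_0}$, $S_{U_1}$ and the set of labels of crossing edges are pairwise disjoint. If there are no crossing edges, then $P_U=P_{U_0}*P_{U_1}$ and (W) applies. Assume that there are some.

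For each label $s$ of a crossing edge, choose one edge $x_s\xrightarrow{s}y_s$, and eliminate the generator $s=x_s^{-1}y_s$. The relation of any other crossing edge $x\xrightarrow{s}y$ becomes
$$xx_s^{-1}=yy_s^{-1}.$$
Let $F$ be the free group on the crossing edges that were not chosen. Then $P_U$ is the pushout of two homomorphisms $F\to P_{U_0}$ and $F\to P_{U_1}$. They send the edge $x\xrightarrow{s}y$ to $xx_s^{-1}$ and to $yy_s^{-1}$, respectively.

Let $Z$ be the set of initial vertices of crossing edges. By Lemma 3.4, it is in bijection with the set of crossing edges, and its pairwise distances are at least $3p$. Let $o$ be one of the chosen vertices $x_s$. There is a homomorphism
$$\psi:P_U\to G(X),\qquad x\mapsto\langle o,x\rangle,\quad s\mapsto s.$$

By Lemma 4.2, the elements $\psi(z)$, for $z\in Z\setminus\{o\}$, form a basis of an undistorted free subgroup. Note that $\psi(o)=1$. Nielsen transformations give another basis, consisting of:

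- the elements $\psi(x_s)$ with $x_s\ne o$;
- the elements $\psi(xx_s^{-1})$, one for each crossing edge $x\xrightarrow{s}y$ that was not chosen.

So the composite $F\to P_U\to G(X)$ is an isomorphism onto a free factor of this subgroup. In particular, it is injective and has undistorted image.

Consequently both maps $F\to P_{U_j}$ are injective, and $P_U=P_{U_0}*_FP_{U_1}$. Since $\psi$ is Lipschitz for word metrics, $F$ is undistorted in $P_U$. Now (W) completes the induction.

Finally, $P_{V(B)}\cong G(X)*\mathbb Z$ is virtually special. Hence its subgroup $G(X)$ is residually finite. ∎

**Proof of Theorem D.** Fix $p>8C$, then fix $B$, and construct $X$ for a large $m$. Fix a vertex $o$ of $X$. By (F2), the elements $\langle o,x\rangle$, for $x\in V(X)$, are distinct. By Proposition 4.3, they remain distinct in some finite quotient $G$ of $G(X)$. Thus $X$ is a subgraph of the Cayley graph of $G$ with respect to the image of $S$. By (2), this Cayley graph has strict twin-width at least $c\sqrt m$.

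Let $k$ be the least integer with $2^k>|S|$. By (3), $2^{Ck}=O(m^{4C/p})$, with a constant independent of $m$. Since $4C/p<1/2$, this is at most $c\sqrt m$ for large $m$. ∎

## 5. Reducing to cubic Cayley graphs

**Lemma 5.1.** *Every finite group $G$ embeds in a finite group $G^+$ in which each element of $G$ has the form $[x,y]$ with $x^2=y^2=1$.*

*Proof.* Let $G^+=\mathrm{Sym}(G\times\{0,1\})$, with $G$ acting by right multiplication on both copies. An element $g\in G$ is the square of the permutation given by $(h,0)\mapsto(h,1)$ and $(h,1)\mapsto(hg,0)$. Every permutation of a finite set is a product $xy$ with $x^2=y^2=1$, because each cycle is a product of two reflections. For such $x,y$ we have $(xy)^2=[x,y]$. ∎

Call a finite group $A$ *marked* if it is given with generators $u,v$ of orders exactly $2$ and $257$. Put
$$c_a=[u,v^a]\qquad(-128\le a\le128).$$
Let $K(A)$ be the Cayley graph of the subgroup generated by the $c_a$, with respect to these elements.

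**Proposition 5.2.** *The numbers $\operatorname{stww}(K(A))$ are unbounded as $A$ ranges over marked finite groups.*

*Proof.* Given $C$, take $G,S,k$ from Theorem D.

*Step 1: four generators.* List $S$ as $(s_a)$ with $a\in\mathbb F_2^k\setminus\{0\}$, allowing repetitions. Write $s_a=[x_a,y_a]$ in $G^+$.

Let $\Omega=\mathbb F_2^k\times\mathbb F_2^k$. Let $\sigma$ be the cyclic shift of its $2k$ coordinates, and let $\tau$ flip the first coordinate. Every translation of $\Omega$ has the form $\tau^{\epsilon_1}\sigma\cdots\tau^{\epsilon_{2k}}\sigma$ with $\epsilon_j\in\{0,1\}$. So it has length at most $4k$ in $\sigma,\tau$.

Define $f_1,f_2:\Omega\to G^+$ by $f_1(a,0)=x_a$ and $f_2(0,a)=y_a$ for $a\ne0$, with all other values trivial. Put
$$H=\langle\sigma,\tau,f_1,f_2\rangle\le G^+\wr_\Omega\mathrm{Sym}(\Omega).$$
The conjugate of $f_1$ by the translation by $(a,0)$ is supported in $\mathbb F_2^k\times\{0\}$ and has value $x_a$ at the origin. The conjugate of $f_2$ by the translation by $(0,a)$ is supported in $\{0\}\times\mathbb F_2^k$ and has value $y_a$ at the origin. Their commutator is therefore $\delta_0(s_a)$. It has length at most $4(8k+1)\le36k$. Applying (T) to the embedding $\delta_0:G\to H$ gives
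$$\operatorname{stww}\bigl(\operatorname{Cay}(H,\{\sigma,\tau,f_1,f_2\})\bigr)\ge2^{C/36}.$$

*Step 2: two generators.* In $H^+$, write the four generators of $H$ as $h_j=[z_{2j},z_{2j+1}]$ for $0\le j\le3$, with all $z_i^2=1$. Work in $H^+\wr(\mathbb Z/257)$. Let $v$ be the shift by $1$. Let $u$ be the function with $u(2^i)=z_i$ for $0\le i\le7$, trivial elsewhere. Since $H\ne1$, the element $u$ has order $2$. So $A=\langle u,v\rangle$ is marked.

The conjugate $u_i=u^{v^{-2^i}}$ has value $z_i$ at $0$ and is supported in $\{2^l-2^i:0\le l\le7\}$. The differences $2^l-2^i$ with $l\ne i$ are distinct nonzero integers of absolute value at most $127$. So they are distinct and nonzero modulo $257$. Hence the supports of $u_i$ and $u_{i'}$ can meet only at $0$ when $i\ne i'$. This gives
$$\delta_0(h_j)=[u_{2j},u_{2j+1}]=(u_{2j}u_{2j+1})^2.$$

Also $c_{-2^i}=uu_i$, so $u_iu_{i'}=c_{-2^i}^{-1}c_{-2^{i'}}$. Each $\delta_0(h_j)$ therefore has length at most $4$ in the $c_a$. By (T), $\operatorname{stww}(K(A))\ge2^{C/144}$. ∎

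**Proof of Theorem B.** For a marked group $A$, the graph $\operatorname{Cay}(A,\{u,v\})$ is cubic. Each $c_a$ has length at most $258$ in $u,v$. Apply (T) and Proposition 5.2. ∎

## 6. The infinite groups

Let $\Lambda$ be a finitely generated group of automorphisms of the rooted binary tree that is transitive on every level $T_n=\{0,1\}^n$. Put
$$\xi=1^\infty,\qquad \xi_n=1^n,\qquad \eta_n=1^{n-1}0.$$
The vertices $\xi_n$ and $\eta_n$ are siblings. If $\eta_ng=\xi_n$, then $g$ swaps them, so $n$ is the first position at which $\xi g$ differs from $\xi$. Consequently,
$$\text{for each }g\in\Lambda,\text{ at most one }n\text{ satisfies }\eta_ng=\xi_n. \tag{4}$$

Define
$$\Phi=\Lambda*\langle u\mid u^2\rangle*\langle v\mid v^{257}\rangle,\qquad
W=(\mathbb Z/2\times\mathbb Z/257)\wr_{\xi\Lambda}\Lambda.$$
We measure length in $\Phi$ and its quotients using $u$, $v$ and a fixed finite generating set of $\Lambda$. Let $\pi:\Phi\to W$ be the surjection that is the identity on $\Lambda$ and sends $u,v$ to $\delta_\xi(1,0),\delta_\xi(0,1)$.

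For a marked finite group $A$ with generators $u_A,v_A$, and for $n\ge1$, define
$$\pi_{A,n}:\Phi\to A\wr_{T_n}\mathrm{Sym}(T_n).$$
It sends each element of $\Lambda$ to its action on $T_n$, sends $u$ to $\delta_{\xi_n}(u_A)$, and sends $v$ to $\delta_{\eta_n}(v_A)$.

**Lemma 6.1.** *For each word $w$ in the generators of $\Phi$ there is $n(w)$ such that, for all $n\ge n(w)$ and all marked $A$,*
$$\pi_{A,n}(w)=1\iff\pi(w)=1.$$

*Proof.* Write $w=t_1^{g_1}\cdots t_l^{g_l}g$ with $t_j\in\{u,v,v^{-1}\}$ and $g_j,g\in\Lambda$. Choose $n(w)$ so that the following hold for all $n\ge n(w)$:

- if $g\ne1$, then $g$ acts nontrivially on $T_n$;
- any two distinct rays among the $\xi g_j$ differ within their first $n-1$ letters.

For such $n$, the equalities $\xi g_i=\xi g_j$, $\xi_ng_i=\xi_ng_j$ and $\eta_ng_i=\eta_ng_j$ are equivalent. Moreover, $\xi_ng_i\ne\eta_ng_j$ for all $i,j$. Indeed, if these vertices have the same parent, then $\xi g_i=\xi g_j$, and so they are siblings.

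Thus, under $\pi_{A,n}$, no point of $T_n$ receives both a factor $u_A$ and a factor $v_A^{\pm1}$. Both conditions in the lemma now say the same thing: $g=1$, and for each ray $\zeta$, the letters $t_j$ with $\xi g_j=\zeta$ have $u$-exponent sum divisible by $2$ and $v$-exponent sum divisible by $257$. ∎

### The construction

Start with $n_0=0$ and $r_0=1$. For $i=1,2,\dots$, make the following choices in order.

1. Choose $n_i>n_{i-1}$ with $n_i\ge n(w)$ for all words $w$ of length at most $2r_{i-1}$. Put $L_i=2^{n_i+2}+258$.
2. By Proposition 5.2, choose a marked group $A_i$ with $\operatorname{stww}(K(A_i))>i^{L_i}$.
3. Put $\pi_i=\pi_{A_i,n_i}$, and let $D_i$ be its finite target group. Put $r_i=|D_1|\cdots|D_i|$.

Let $\Gamma$ be the image of $(\pi_i)_{i\ge1}:\Phi\to\prod_iD_i$. It is finitely generated and residually finite. Write $B_\Gamma(r)$ and $B_W(r)$ for the balls of radius $r$.

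**Proposition 6.2.**

1. *$\Gamma$ has infinite twin-width.*
2. *$\Gamma$ surjects onto $W$ with locally finite kernel.*
3. *$|B_\Gamma(r_i)|\le r_i\,|B_W(r_i)|$ for every $i\ge1$.*

*Proof.* (1) Fix $i$. By level transitivity, some $g\in\Lambda$ of length less than $2^{n_i}$ satisfies $\eta_{n_i}g=\xi_{n_i}$. For $|a|\le128$, the element
$$w_a=[u,(v^a)^g]\in\Phi$$
has length at most $L_i$, and $\pi_i(w_a)=\delta_{\xi_{n_i}}(c_a)$. For $j\ne i$, (4) shows that $\pi_j(u)$ and $\pi_j((v^a)^g)$ have disjoint supports. So $\pi_j(w_a)=1$.

Hence the subgroup of $A_i$ generated by the $c_a$ embeds in $\Gamma$, and each $c_a$ has length at most $L_i$ there. By (T),
$$\operatorname{stww}(\operatorname{Cay}(\Gamma))^{L_i}\ge\operatorname{stww}(K(A_i))>i^{L_i}.$$
This holds for every $i$.

(2) By Lemma 6.1, a word that is trivial in $\Gamma$ is trivial in $W$. So $\pi$ induces a surjection $\Gamma\to W$. By the same lemma, each element of its kernel is trivial in all but finitely many $D_i$. The kernel therefore lies in the locally finite group $\bigoplus_iD_i$.

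(3) Suppose that two words of length at most $r_i$ have the same image in $W$. By the choice of $n_{i+1}$, they have the same image in every $D_j$ with $j>i$. So $B_\Gamma(r_i)$ injects into $B_W(r_i)\times D_1\times\dots\times D_i$. ∎

### Proof of Theorem A

*Part 1.* Let $\Lambda$ be the first Grigorchuk group, which is a level-transitive torsion group [Gri]. Bartholdi and Erschler proved that for every nontrivial finite group $D$, the group $D\wr_{\xi\Lambda}\Lambda$ has growth equivalent to $\exp(r^\theta)$, where $\theta\approx0.7674$ [BE1, Lemma 5.1].

Proposition 6.2(3) therefore gives $|B_\Gamma(r_i)|\le\exp(r_i^{0.77})$ for all large $i$. The limit of $|B_\Gamma(r)|^{1/r}$ exists by submultiplicativity, so it equals $1$. Thus $\Gamma$ has subexponential growth. Its growth is not polynomial, since groups of polynomial growth have finite twin-width [BGTT]. Finally, $W$ is a torsion group, so $\Gamma$ is a torsion group by Proposition 6.2(2).

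*Part 2.* Let $\Lambda=\langle\lambda\rangle\cong\mathbb Z$ be the binary odometer, which acts on $T_n\cong\mathbb Z/2^n$ by adding $1$. Both maps $\Gamma\to W\to\mathbb Z$ have locally finite kernel. Local finiteness is closed under extensions, so the composite also has locally finite kernel.

The images of $u$ and $v$ commute in each $D_i$, because $\xi_{n_i}\ne\eta_{n_i}$. Their orders are coprime. Hence $uv$ and $\lambda$ generate $\Gamma$.

*The word problem.* In both cases, the elements of $\Lambda$ are given by finite automata. So triviality in $\Lambda$ is decidable, and each ray $\xi g$ is eventually periodic, with computable preperiod and period. Hence $W$ has solvable word problem, and the number $n(w)$ in Lemma 6.1 is computable.

Each $A_i$ can be found by exhaustive search, so the whole construction can be made recursive. A word $w$ of length at most $2r_i$ is trivial in $\Gamma$ exactly when $\pi(w),\pi_1(w),\dots,\pi_i(w)$ are all trivial. This is decidable. ∎

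### Proof of Corollary C

(1) Kionke and Schesler [KS] proved that every finitely generated residually finite amenable group embeds in a finitely generated simple amenable group. Apply this to either group of Theorem A. The larger group has infinite twin-width by (T).

(2) A marked group $A$ embeds in $\mathrm{Alt}(n)$ whenever $n\ge|A|+2$. For each large $n$, choose such an $A$ whose cubic Cayley graph has the largest twin-width. Add its two generators to a generating pair of $\mathrm{Alt}(n)$, and apply Theorem B and (T).

(3) By the definition in [BGTT, §5], a group has finite twin-width if it has a total order in which the matrix of each right translation has finite twin-width. Let $N$ be the locally finite normal subgroup in Theorem A(2). Write it as an increasing union of finite subgroups $N_j$, and order $N$ so that every coset $xN_j$ is an interval.

Right translation by an element of $N_j$ then has a block-diagonal matrix with blocks of size $|N_j|$. Such a matrix has finite twin-width by the substitution lemma [BGTT, Lemma 3.5]. Thus $N$ and $\Gamma/N\cong\mathbb Z$ have finite twin-width, while $\Gamma$ does not. ∎
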